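\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Enstrophy and dissipation scale alike out to the most extreme events of Navier-Stokes turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Navier-Stokes dynamics in place of the Poisson equation for the pressure, we show that the statistics of enstrophy and dissipation in a smooth stationary flow agree to within a factor $C\ln^2R$, where $R$ is a Taylor-scale Reynolds number. A single constant $C$ serves for moments of every order $q\ge1$, for means over arbitrarily rare events, and for every averaging scale. A stretched exponential tail for either quantity therefore forces one with the same exponent for the other, which is false for Euler flows. For single point moments of order $q\ge2$, we find that the largest possible value of $(\la\omega^{2q}\ra/\la(2S^2)^q\ra)^{1/2q}$ is $2q(1-R^{-1/2q})$, to leading order when $q$ and $R$ are large.
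\end{abstract}

\maketitle

Since the work of Oboukhov \cite{obuk}, small scale intermittency has been described through the fluctuations of the dissipation and of its average $\epsilon_r$ over a region of size $r$. The enstrophy gives a second description. With $S_{ij}$ the rate of strain, $\omega$ the vorticity and $\nu$ the viscosity, we write
\begin{equation}
\epsilon=\nu\sigma^2,\qquad \sigma=(2S_{ij}S_{ij})^{1/2},\qquad D=\nu|\omega|^2 .
\end{equation}
The two quantities have the same mean. Their second moments define the exponents $\mu$ and $\mu_\omega$ through $\la\epsilon_r^2\ra\propto r^{-\mu}$ and $\la D_r^2\ra\propto r^{-\mu_\omega}$.

Direct numerical simulations (DNS) find the enstrophy to be the more intermittent \cite{chen,iyer}. Against this, L'vov and Procaccia \cite{lvov} argued from symmetry for equal exponents, and He et al.\ \cite{he} inferred the same from a study of localized vortices. Nelkin \cite{nelkin}, working with the spectra, deduced $\mu=\mu_\omega$ from the assumption that the pressure spectrum stays finite as $\nu\to0$. The discussion has since moved to the extreme events. Their probability densities are well fitted by stretched exponentials \cite{donzis,ysp}, and Gotoh, Watanabe and Saito \cite{gotoh} concluded from DNS and modeling that the two stretching exponents are equal. Buaria et al.\ \cite{buaria} found that the extremes of strain and vorticity grow with the same power of the Reynolds number, although the strain conditioned on intense vorticity is comparatively weak. I know of no derivation of these equalities from the equations of motion.

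The rigorous comparisons in the literature are kinematic. Korn's inequality bounds the $L^p$ norm of $\omega$ by a multiple of that of $\sigma$. For general vector fields and $p\ge2$, Cassese \cite{cassese} has placed the best multiple between $p-1$ and $\sqrt3(p-1)$, and the recent proof of Iwaniec's conjecture \cite{agazzi} gives $p-1$ in the plane. Such bounds are enough at any fixed order. They fail in the tails, because the constant grows with the order.

In this paper I show that viscosity stops this growth. The idea is that each octave of wave numbers can add only a bounded multiple of the strain to the vorticity, or the reverse, and that the dynamics leaves about $\ln R$ active octaves. This way of counting octaves goes back to the logarithmic inequalities of Beale, Kato and Majda \cite{bkm} and of Kozono, Ogawa and Taniuchi \cite{kot}. What is new is a form that holds uniformly over the whole statistical distribution, its consequence for the tails, and the best constant.

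To state the results, consider an ensemble of smooth solutions of
\begin{equation}
\partial_tu+u\cdot\nabla u=-\nabla\Pi+\nu\nabla^2u+f,\qquad\nabla\cdot u=0
\label{ns}
\end{equation}
in a periodic cube of side $L$, with the joint law of $(u,f)$ invariant under shifts of time. Isotropy is not assumed. Brackets $\la\cdot\ra$ and probabilities refer to the ensemble and to a uniformly chosen point of the cube. We assume $0<\la\epsilon\ra<\infty$ and use Kolmogorov units, $\nu=\la\epsilon\ra=1$. The local average $X_r$ is the average of $X(x+y)$ over $y$ with any fixed probability weight. This may be a ball, a segment or a single point. The letters $C$ and $c$ denote positive absolute constants.

Let $\|X\|_q=\la|X|^q\ra^{1/q}$. Let $X^*(a)$ be the smallest $\lambda\ge0$ with ${\rm Prob}(|X|>\lambda)\le a$. The mean of $|X|$ over its most intense fraction $a\in(0,1]$ is
\begin{equation}
[X]_a=\frac1a\int_0^aX^*(b)\,db=\sup\Big\{a^{-1}\la g|X|\ra:\ |g|\le1,\ \la|g|\ra\le a\Big\}.
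\label{top}
\end{equation}
We write $[X]$ for any one of the norms $\|X\|_q$, $1\le q\le\infty$, or $[X]_a$. With it we associate the Reynolds number
\begin{equation}
R=\big(3+[\,|u|^8]^{1/4}\big)\big(1+[\,|\nabla f|^4]^{1/4}\big),
\label{rey}
\end{equation}
which we take to be finite. In ordinary units the first factor measures $u^2/(\nu\la\epsilon\ra)^{1/2}$, which is of the order of the Taylor-scale Reynolds number $R_\lambda$. The second involves $\nu|\nabla f|/\la\epsilon\ra$, and is close to one for large scale forcing. We shall prove three statements.

\medskip
\noindent{\bf (A)} {\it For each of these norms and every local average,
\begin{equation}
M^{-2}[\epsilon_r]\le[D_r]\le M^2[\epsilon_r],\qquad M=C\ln R .
\label{A}
\end{equation}
For the norm $\|\cdot\|_q$ one may take $M=C\min(q,\ln R)$.}

\medskip
\noindent{\bf (B)} {\it Fix the ensemble. Suppose that $u$ has zero spatial mean and that $\|\nabla f\|_q$ grows at most as a power of $q$, as it does for bounded or Gaussian forcing. If one of $X=\epsilon$ and $X=D$ satisfies
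\begin{equation}
-\ln{\rm Prob}(X>x)=x^{\theta+o(1)},\qquad x\to\infty,
\label{tail}
\end{equation}
with $0<\theta<\infty$, then so does the other, with the same $\theta$.}

\medskip
\noindent{\bf (C)} {\it Let $2\le q\le\infty$ and $p=2q$, and let $R$ belong to the norm $\|\cdot\|_q$. Then
\begin{equation}
\Big(\frac{\|D\|_q}{\|\epsilon\|_q}\Big)^{1/2}=\frac{\|\omega\|_p}{\|\sigma\|_p}\le K+C\ln(2+K),\qquad K=K(p,R)=p\,(1-R^{-1/p}),
\label{C}
\end{equation}
where $K(\infty,R)=\ln R$. Conversely, for each such $p$ and each $R_0\ge C$ there is a smooth steady solution of (\ref{ns}) with $R\le R_0$ whose ratio is at least $K_0-C\ln(2+K_0)$, where $K_0=K(p,R_0)$.}

\medskip
The case $q=2$ of (A) gives $\mu=\mu_\omega$ with no assumption on the pressure. That part, with $M=Cq$, follows directly from classical singular integral theory. The improvement lies in the bound $C\ln R$. If $\|\epsilon_r\|_q$ and $\|D_r\|_q$ are power laws over a range of $r$ whose width is a fixed power of $R$, their exponents differ by $O(\ln\ln R/\ln R)$, uniformly in $q$. Similarly, as long as $R$ is at most a power of $R_\lambda$, the means $[\epsilon]_a$ and $[D]_a$ grow with the same power of $R_\lambda$, however fast $a$ decreases with $R_\lambda$. The same holds for the maxima.

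We begin with (A). For a field $F$ put
\[
N_j(F)=[\,|F|^j]^{1/j},\qquad N(F)=[(|F|^2)_r]^{1/2}.
\]
Each norm $[X]$ is a supremum of weighted means of $|X|$ with total weight at most one. The inequalities of Minkowski and H\"older therefore apply, and
\[
\la|F|^2\ra^{1/2}\le N(F)\le N_2(F)\le N_4(F)\le N_8(F).
\]
These norms are unchanged by translations in space and time. A convolution thus increases them at most by the $L^1$ norm of its kernel.

Decompose $u$, apart from its spatial mean, into Littlewood-Paley bands $u_k$, with $k$ running over the powers of two. We use two standard facts \cite{bcd}. On band $k$, a Fourier multiplier that is homogeneous of degree $d$ and smooth away from the origin acts through a kernel of $L^1$ norm at most a constant times $k^d$. On the same band, $e^{t\nabla^2}$ acts through a kernel of $L^1$ norm at most $Ce^{-ck^2t}$. Project (\ref{ns}) onto solenoidal fields and integrate band $k$ from the remote past. By stationarity the initial term disappears, leaving
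\begin{equation}
N_j(u_k)\le Ck^{-1}N_j\big((u\otimes u)_k\big)+Ck^{-3}N_j(\nabla f),\qquad j=2,4.
\label{duh}
\end{equation}
With $j=4$ this gives $N_4(u_k)\le CR/k$ for $k\ge1$. For every $k$ we also have $N_4(u_k)\le CN_8(u)\le CR^{1/2}$. The increment of $u_k$ over a separation $y$ has norm at most $C\min(1,k|y|)N_4(u_k)$, so that
\[
N_4(\delta_yu)\le C\sum_k(k|y|)^{1/2}N_4(u_k)\le CR|y|^{1/2},\qquad
N_2\big(\delta_y(u\otimes u)\big)\le CR^{3/2}|y|^{1/2}.
\]
The kernel defining a band has zero integral, and hence $N_2((u\otimes u)_k)\le CR^{3/2}k^{-1/2}$. Using (\ref{duh}) again, now with $j=2$, we obtain
\begin{equation}
N_2(\nabla u_k)\le C\min\big(kR^{1/2},\ R^{3/2}k^{-1/2}+Rk^{-2}\big).
\label{band}
\end{equation}
The bands with $k<R^{-1/2}$ or $k>R^3$ therefore contribute at most $C$ to $N(\nabla u)$. There are at most $C\ln R$ others. For these we use the identities
\begin{equation}
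\nabla^2u=-\nabla\times\omega=2\nabla\cdot S,
\label{kin}
\end{equation}
which give both $N(\nabla u_k)\le CN(\omega)$ and $N(\nabla u_k)\le CN(\sigma)$. Since $N(\omega)$ and $N(\sigma)$ are at least one, it follows that
\[
N(\nabla u)\le C\ln R\,\min\big(N(\omega),N(\sigma)\big).
\]
This proves (\ref{A}).

For the bound $M=Cq$, note that (\ref{kin}) expresses $\nabla u$ through second order Riesz transforms of either $\omega$ or $S$. These have norm at most $Cq$ on $L^{2q}$, and by the Marcinkiewicz-Zygmund theorem the same bound holds for functions with values in a Hilbert space \cite{graf}. Apply this in each realization to the function $x\mapsto F(x+\cdot)$, with $F=\omega$ or $S$, whose values lie in $L^2$ of the averaging weight. Averaging the $2q$th powers over the ensemble completes the proof of (A).

Statement (B) now follows quickly. Put $\ell=\ln(1/a)$ and let $a\to0$. The law (\ref{tail}) is equivalent to $X^*(a)=\ell^{1/\theta+o(1)}$. This in turn is equivalent to $[X]_a=\ell^{1/\theta+o(1)}$, as one sees from
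\[
[X]_a=\int_0^\infty X^*(ae^{-s})e^{-s}ds,\qquad X^*(a)\le[X]_a\le X^*(a^2)+a[X]_{a^2}.
\]
Suppose that $X$ obeys (\ref{tail}). By (\ref{kin}), $N_8(u_k)\le Ck^{-1}N_8(X^{1/2})$, and summing over $k\ge c/L$ gives $[\,|u|^8]_a\le CL^8[X^4]_a$. This is at most a power of $\ell$. So is $[\,|\nabla f|^4]_a$, which by H\"older's inequality is at most $e\|\nabla f\|_{4\ell}^4$. Hence $\ln R=O(\ln\ell)$ for the norm $[\cdot]_a$. Then (\ref{A}) gives $[D]_a/[\epsilon]_a=\ell^{o(1)}$, which proves (B).

More care is needed for (C), since neither the number of octaves nor the contribution of each may be overestimated by a constant factor. We note that $K$ lies between $c\min(p,\ln R)$ and $\min(p,\ln R)$, and that $2+K>e$. By (A) and (\ref{band}), $\|\omega\|_p\le CK\|\sigma\|_p<\infty$. Fix a unit vector $n$ and let $w=n\cdot\omega$. We shall bound $[w]_a$, with inner and outer cutoffs that depend on $a$.

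The inner cutoff comes from following a fluid particle. Let $\Gamma_t$ be the heat kernel in three dimensions, and set $W(\cdot,t)=\Gamma_{|t|}*w(\cdot,t)$ for $t<0$. The vorticity equation gives
\begin{equation}
(\partial_t+u\cdot\nabla)W=\int\nabla\Gamma_{|t|}(y)\cdot\big(u(x)-u(x-y)\big)\,w(x-y)\,dy+\Gamma_{|t|}*\big(n\cdot S\omega+n\cdot\nabla\times f\big).
\label{lag}
\end{equation}
Write the velocity difference as an integral of $\nabla u$ along the segment from $x-y$ to $x$, and use $\int|y||\nabla\Gamma_t|\,dy=3$. The right hand side of (\ref{lag}) then has norm $[\cdot]_a$ at most $C(G^2+[\nabla f]_a)$, where
\[
G=G(a)=[\sigma^2+|\omega|^2]_a^{1/2}\ge1 .
\]
Integrate (\ref{lag}) along trajectories from $t=-\tau$ to $t=0$, where $W=w$. In each realization the trajectories preserve volume, so evaluating a field along them does not change its distribution. By stationarity,
\begin{equation}
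[w]_a\le[\Gamma_\tau*w]_a+C\tau\big(G^2+[\nabla f]_a\big).
\label{inner}
\end{equation}

For the outer cutoff, choose axes with $n$ along $x_3$, and let $\Delta=\partial_1^2+\partial_2^2$. Direct differentiation shows that
\[
\Delta w=P\cdot z,\qquad P=(\partial_1^2-\partial_2^2,\ 2\partial_1\partial_2),\qquad z=(2S_{12},\ S_{22}-S_{11}),\qquad|z|\le\sigma .
\]
For any $\kappa>0$ we therefore have
\[
w=\kappa^2(\kappa^2-\Delta)^{-1}w-(\kappa^2-\Delta)^{-1}P\cdot z .
\]
Let $H_t$ be the heat kernel in the plane normal to $n$, so that $(\kappa^2-\Delta)^{-1}$ has the kernel $\int_0^\infty e^{-\kappa^2t}H_t\,dt$. Since $w=\partial_1u_2-\partial_2u_1$ and $\int|\nabla H_t|=Ct^{-1/2}$, the first term has norm at most $C\kappa[u]_a$. Convolution with $\Gamma_\tau$ is convolution with $H_\tau$ followed by an average along $n$. Thus
\begin{equation}
[\Gamma_\tau*w]_a\le[J*z]_a+C\kappa[u]_a,\qquad J=\int_0^\infty e^{-\kappa^2t}PH_{t+\tau}\,dt,
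\label{outer}
\end{equation}
where $J*z$ is a planar convolution, contracted on the vector index. The kernel $J$ is even, and its Fourier transform has modulus at most one. Moreover $|PH_t|=|y|^2H_t/4t^2$ has integral exactly $1/t$. If $\Lambda=1/(\kappa^2\tau)\ge1$, it follows that
\begin{equation}
\int|J|\,dy\le\int_0^\infty\frac{e^{-\kappa^2t}}{t+\tau}\,dt\le2+\ln\Lambda .
\label{l1}
\end{equation}

We need one more property of $J$. For real $g\in L^1\cap L^2$ of the plane and any $\lambda>0$,
\begin{equation}
\int\min(|J*g|,\lambda)^2\,dy\le2\lambda\int|g|\,dy .
\label{weak}
\end{equation}
For $\kappa=0$ this follows from the quasiconvexity theorems of \cite{guerra,agazzi}. To cover $\kappa>0$ I use the obstacle method of Ouyang, Spector and Stockdale \cite{oss}, which has been applied to second order transforms in \cite{bs}. Let $g_0=H_\tau*g$, and let $\phi\in H^1$ minimize the convex and coercive functional
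\[
\int\Big(\tfrac12|\nabla\phi|^2+\tfrac12\kappa^2\phi^2+\lambda|\phi|-g_0\phi\Big)dy .
\]
Varying $\phi$ by test functions shows that $\gamma=g_0-(\kappa^2-\Delta)\phi$ satisfies $|\gamma|\le\lambda$. Hence $\phi$ is locally in $H^2$, and its first and second derivatives vanish almost everywhere outside the set $E=\{\phi\ne0\}$. In particular $\gamma=g_0$ outside $E$.

Next vary $\phi$ in the direction $\beta=\phi/\max(|\phi|,s)$, with $s>0$. Small variations of this kind preserve the sign of $\phi$. The two quadratic terms have nonnegative first variation, so $\lambda\int|\beta|\le\int g_0\beta$. Letting $s\to0$ gives $\lambda|E|\le\int_E|g_0|$, and therefore
\[
\int\gamma^2\le\lambda^2|E|+\lambda\int_{E^c}|g_0|\le\lambda\int|g| .
\]
Outside $E$ we have $J*g=P(\kappa^2-\Delta)^{-1}\gamma$, and this operator does not increase the $L^2$ norm. The left hand side of (\ref{weak}) is thus at most $\lambda^2|E|+\int\gamma^2$, which proves (\ref{weak}).

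The same inequality holds with $\la\cdot\ra$ in place of the integrals when $g$ is a bounded random periodic field. To see this, apply (\ref{weak}) to $g$ cut off to a disk of radius $\rho$ normal to $n$, average over the ensemble and the center of the disk, and divide by the area. Since $J$ is integrable, the effect of the cutoff tends to zero uniformly on the concentric disk of radius $\rho-\sqrt\rho$ as $\rho\to\infty$.

Now take $|g|\le1$ with $\la|g|\ra\le a$, and put $h=|J*g|$. By Parseval's relation, $\la h^2\ra\le a$. Let $B$ be an event of probability $b\ge a$. Splitting the integral in the identity $2h=\int_0^\infty\min(h,\lambda)^2\lambda^{-2}d\lambda$ gives
\[
2h\le\frac ab+\int_{a/b}^1\min(h,\lambda)^2\frac{d\lambda}{\lambda^2}+h^2 .
\]
Multiplying by the indicator $1_B$ and using (\ref{weak}), we find $\la h1_B\ra\le a(1+\ln(b/a))$. For $b\le a$ the Schwarz inequality gives $\la h1_B\ra\le a$. In all cases (\ref{l1}) gives $\la h1_B\ra\le a(2+\ln\Lambda)$. These three bounds combine into
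\begin{equation}
\la h1_B\ra\le a\Big(2+\int_1^\Lambda1_{\{a\xi<b\}}\frac{d\xi}{\xi}\Big).
\label{event}
\end{equation}
Write
\[
\sigma=(\sigma-\sigma^*(a))_++\int_0^{\sigma^*(a)}1_{\{\sigma>\lambda\}}\,d\lambda .
\]
By the Schwarz inequality the first term contributes at most $a[\sigma^2]_a^{1/2}$ to $\la h\sigma\ra$. To the second we apply (\ref{event}), noting that ${\rm Prob}(\sigma>\lambda)>a\xi$ exactly when $\lambda<\sigma^*(a\xi)$. Finally, $|\la g\,J*z\ra|\le\la h\sigma\ra$ because $J$ is even. The supremum over $g$ in (\ref{top}) then yields
\begin{equation}
[J*z]_a\le\int_1^\Lambda\sigma^*(a\xi)\frac{d\xi}{\xi}+3[\sigma^2]_a^{1/2}.
\label{hardy}
\end{equation}
This is a truncated form of the classical rearrangement estimate for singular integrals \cite{bensh}, with coefficient exactly one in front of the integral.

It remains to choose the cutoffs. Let $\Phi=1+\|\nabla f\|_{2p}$ and $\delta=1/(2+K)$, and set
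\[
\Lambda=R/\delta^2,\qquad\tau=\delta/(\Phi G),\qquad\kappa^2=1/(\Lambda\tau)=\delta\Phi G/R .
\]
Both cutoffs vary with $a$, but $\Lambda$ does not. Since $\kappa[u]_a\le\delta G+\Phi[u]_a^2/R$, equations (\ref{inner}), (\ref{outer}) and (\ref{hardy}) give
\begin{equation}
w^*(a)\le\int_1^\Lambda\sigma^*(a\xi)\frac{d\xi}{\xi}
+C\Big([\sigma^2]_a^{1/2}+\delta G(a)+\frac{[\nabla f]_a}{\Phi}+\frac{\Phi[u]_a^2}{R}\Big).
\label{quant}
\end{equation}
Take the $L^p$ norm in $a$ over $(0,1)$. By Hardy's inequality, the function $a\mapsto[X]_a$ has $L^s$ norm at most $2\|X\|_s$ for $s\ge2$. We also have
\[
\delta\|\omega\|_p\le C\|\sigma\|_p,\qquad\Phi\|u\|_{2p}^2\le R,\qquad\|\sigma\|_p\ge1 .
\]
Each of the last four terms in (\ref{quant}) therefore contributes at most $C\|\sigma\|_p$. The function $a\mapsto\sigma^*(a\xi)$ has norm $\xi^{-1/p}\|\sigma\|_p$, so that
\[
\frac{\|n\cdot\omega\|_p}{\|\sigma\|_p}\le\int_1^\Lambda\xi^{-1/p}\frac{d\xi}{\xi}+C\le K+2\ln(2+K)+C .
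\]
For $p=\infty$ we take the supremum over $n$. For finite $p$, the average of $|n\cdot\omega|^p$ over directions is $|\omega|^p/(p+1)$, so passing to $\|\omega\|_p$ costs a factor $(p+1)^{1/p}\le1+C(\ln p)/p$. Since $e<2+K\le p+2$ and $(\ln x)/x$ decreases for $x>e$,
\begin{equation}
(2+K)\frac{\ln p}{p}\le C\ln(2+K).
\label{lnp}
\end{equation}
This proves (\ref{C}).

To see that the bound is attained, we use a cylindrical vortex, as did He et al.\ \cite{he}, but give it a viscous core. We return to ordinary units and take $L=3$, with the origin at the center of the cube. For $T\ge3$ let $\chi(s)$ be a smooth function between 0 and 1, supported in $[0,T]$ and equal to 1 on $[1,T-1]$, with derivatives bounded independently of $T$. Put
\begin{equation}
u=\tfrac12\Psi(s)\,(-x_2,x_1,0),\qquad s=-\ln(x_1^2+x_2^2),\qquad\Psi(s)=\int_{-\infty}^s\chi(s')e^{s'/p}ds' .
\label{vortex}
\end{equation}
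This field vanishes for $s\le0$ and is a rigid rotation for $s\ge T$. It is a smooth steady Euler flow, and so it solves (\ref{ns}) with $f=-\nu\nabla^2u$. We have $\sigma=\Psi'$ and $\omega_3=\Psi-\Psi'$, and the element of volume fraction is $(\pi/9)e^{-s}ds$. Hence $\|\sigma\|_p^p\le\pi T/9$, while the core alone gives $\|\omega\|_p^p\ge(\pi/9)e^{-T}\Psi(T)^p$. It follows that
\begin{equation}
\frac{\|\omega\|_p}{\|\sigma\|_p}\ge T^{-1/p}\int_1^{T-1}e^{-s/p}ds\ge T^{-1/p}\big(p(1-e^{-T/p})-2\big).
\label{low}
\end{equation}
For $p=\infty$ the ratio is at least $T-2$.

Since $p\ge4$, we have $|u|\le C$ and $c\le\la\sigma^2\ra\le C$, and three differentiations of (\ref{vortex}) give $|\nabla f|\le C\nu e^{T(1+1/p)}$. Choose
\[
T=\min\Big(p^2,\ \frac{p}{p+1}\ln\frac1\nu\Big).
\]
Then $|\nabla f|\le C$, and $R\le C_1/\nu$ for $\nu\le1$, with $C_1$ absolute. Take $\nu=C_1/R_0$, with $R_0$ large enough that $T\ge3$. If $T=p^2$, then $p(1-e^{-T/p})\ge p-1\ge K_0-1$. Otherwise we use the fact that $p(1-e^{-T/p})$ is concave in $T$, vanishes at $T=0$ and has slope at most one. This gives
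\[
p(1-e^{-T/p})\ge\frac{p}{p+1}(K_0-\ln C_1)\ge K_0-C .
\]
Finally $T^{-1/p}\ge1-2(\ln p)/p$. With (\ref{lnp}), the ratio (\ref{low}) is at least $K_0-C\ln(2+K_0)$, and the proof of (C) is complete.

The same vortices show that (B) needs the viscous dynamics. Fix $\alpha>0$. With probability proportional to $e^{-T}$, for $T=3,4,\dots$, take the flow (\ref{vortex}) with $p=\infty$, multiplied by $T^\alpha$. Every realization is a smooth steady Euler flow, and all moments of the velocity and pressure are finite. In realization $T$ we have $\sigma\le T^\alpha$, with equality on a fixed fraction of the volume. We also have $|\omega|\le T^{\alpha+1}$, with $|\omega|\ge(T-2)T^\alpha$ on a fraction $(\pi/9)e^{-T}$. Thus $\sigma^2$ and $|\omega|^2$ obey (\ref{tail}) with the different exponents $1/(2\alpha)$ and $1/(2\alpha+2)$. This is the loss known for Korn's inequality in exponential classes \cite{cianchi}. No argument that uses only incompressibility, the Poisson equation and finite pressure statistics can therefore give equal tails.

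I close with a remark on the physics and one on the limits of the result. The function $K$ describes a crossover at $2q\approx\ln R$. At lower orders it is close to the kinematic value $2q$, and viscosity plays no part. At higher orders it saturates at $\ln R$. The largest enstrophy can exceed the largest dissipation by a factor $(1+o(1))\ln^2R$, and by no more. This leaves room for the longer enstrophy tail seen in DNS, but not for a different stretching exponent.

As for the limits, smoothness and stationarity have been assumed, and I have not shown that the tails are stretched exponentials. The constant $C$ has not been evaluated, so the bounds do not restrict the ratio numerically at present values of $R_\lambda$. The extremal vortices are maintained by a force with small scale structure, and it remains open whether large scale forcing can approach (\ref{C}). For the opposite ratio $\|\sigma\|_p/\|\omega\|_p$, statement (A) gives the bound $CK$, but I have not determined the best constant.

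\end{document}
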